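\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Tr}[1]{\mathrm{Tr}_3(#1)}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{Sharper bounds for $K_{2,t}$ traces in triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,\Tr{F})$ be the largest size of an $n$-vertex triple system that does not contain the graph $F$ as a trace. We prove that
\[\ex(n,\Tr{C_4})=\tfrac12 n^{3/2}+O(n^{4/3}),\]
closing the gap left by Luo and Spiro and by Gerbner and Picollelli. For $t\ge 9$ and large $n$ we prove that $\ex(n,\Tr{K_{2,t}})\le \frac16t^{3/2}n^{3/2}$. This removes the term $55t\sqrt{\log t}$ from the bound of Luo and Spiro, and the known lower bound has the same form with $t-1$ in place of $t$. We also improve the upper bound for every smaller $t$. Finally, we show that the lower bound is not tight for $t=4$, and that for $t\ge6$ it is tight unless Solymosi's sparse removal conjecture fails for $K_{2,t}$.
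\end{abstract}

\section{Introduction}

A \emph{triple system}, or $3$-uniform hypergraph, $H$ is a collection of $3$-element subsets, called edges, of a vertex set $V(H)$. We write $e(H)$ for its number of edges. This paper concerns the Tur\'an problem in which a graph is forbidden to appear in any restriction of $H$ to a set of vertices.

\begin{definition}
A triple system $H$ \textbf{contains a graph $F$ as a trace} if $V(F)$ can be identified with a subset of $V(H)$ so that every edge of $F$ has the form $e\cap V(F)$ for some edge $e$ of $H$. Otherwise $H$ is \textbf{$\Tr{F}$-free}. The maximum number of edges in an $n$-vertex $\Tr{F}$-free triple system is denoted by $\ex(n,\Tr{F})$.
\end{definition}

If we only ask that the edges of $F$ lie in distinct edges of $H$, we obtain a \emph{Berge copy} of $F$. Every trace is a Berge copy, so the corresponding Tur\'an number $\ex(n,\mathrm B_3(F))$ is at most $\ex(n,\Tr{F})$. Our subject is the case $F=K_{2,t}$. Throughout, $t$ is fixed, $n\to\infty$, and implicit constants may depend on $t$.

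\subsection{Known results for graphs and Berge hypergraphs}

We use two results about $K_{2,t}$-free graphs.

\begin{thm}[F\"uredi~\cite{furedi}]\label{thm:furedi}
For $t\ge2$, we have $\ex(n,K_{2,t})=\frac12\sqrt{t-1}\,n^{3/2}+O(n^{4/3})$.
\end{thm}

\begin{thm}[Alon--Shikhelman~\cite{AS}]\label{thm:AS}
For $t\ge2$, the maximum number of triangles in an $n$-vertex $K_{2,t}$-free graph is $(\frac16+o(1))(t-1)^{3/2}n^{3/2}$.
\end{thm}

The triangles of a $K_{2,t}$-free graph form a $\Tr{K_{2,t}}$-free triple system. So do the triples obtained by adding one common new vertex to all edges of such a graph. Hence
\begin{equation}\label{eq:lower}
\ex(n,\Tr{K_{2,t}})\ge \tfrac16\max\{3,t-1\}\sqrt{t-1}\;n^{3/2}-o(n^{3/2}).
\end{equation}
For Berge copies the triangle construction is asymptotically optimal once $t\ge4$. That is, $\ex(n,\mathrm B_3(K_{2,t}))=(\frac16+o(1))(t-1)^{3/2}n^{3/2}$, as shown by Gerbner, Methuku and Vizer~\cite{GMV} for $t\ge7$ and by Gerbner, Methuku and Palmer~\cite{GMP} for $t\ge4$.

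\subsection{Known results for traces}

Traces of cliques were studied by Mubayi and Zhao~\cite{MZ}, and traces of complete bipartite graphs by Sali and Spiro~\cite{SS}. F\"uredi and Luo~\cite{FL} expressed the order of magnitude for every graph in terms of generalized Tur\'an numbers. For $K_{2,t}$ this order is $n^{3/2}$, and the problem is to find the leading constant. The best upper bound for large $t$ has been the following.

\begin{thm}[Luo--Spiro~\cite{LS}]\label{thm:LS}
For $t\ge14$,
\[\ex(n,\Tr{K_{2,t}})\le\tfrac16\big(t^{3/2}+55t\sqrt{\log t}\big)n^{3/2}+o(n^{3/2}).\]
\end{thm}

Qian and Ge~\cite{QG} obtained the constant $\frac13(t-1)\sqrt{3(3t-1)}+\frac12\sqrt{t-1}$ for all $t\ge3$, which is better when $t$ is small. For $K_{2,2}=C_4$, Luo and Spiro placed the constant between $\frac12$ and $\frac56$, and Gerbner and Picollelli~\cite{GP} lowered the upper bound to $\frac14(1+\sqrt2)$. Wu~\cite{Wu} recently studied how the constant for $C_4$ grows with the uniformity.

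\section{New Results}

Our main theorem improves the upper bound for every $t\ge3$. Put
\[\theta_t=\begin{cases}t+1&\text{if }3\le t\le8,\\ t+\frac12&\text{if }t\ge9.\end{cases}\]

\begin{thm}\label{thm:main}
For $t\ge4$,
\[\ex(n,\Tr{K_{2,t}})\le\tfrac16\,\theta_t\sqrt{t-1}\;n^{3/2}+O(n^{4/3}).\]
For $t=3$ we have $\ex(n,\Tr{K_{2,3}})\le\frac{13\sqrt2}{18}n^{3/2}+O(n^{4/3})$.
\end{thm}

For $t\ge4$ this is within a factor $\frac{t+1}{t-1}$ of \eqref{eq:lower}. Since $(t+\frac12)^2(t-1)<t^3$, it also shows that the second term in Theorem~\ref{thm:LS} is not needed. The uncertainty in the constant drops from $O(t\sqrt{\log t})$ to $O(\sqrt t)$.

\begin{cor}
For $t\ge9$ and all sufficiently large $n$,
\[\tfrac16(t-1)^{3/2}n^{3/2}-o(n^{3/2})\le\ex(n,\Tr{K_{2,t}})\le\tfrac16t^{3/2}n^{3/2}.\]
\end{cor}

For $t=2$ our method determines the asymptotics.

\begin{thm}\label{thm:c4}
$\ex(n,\Tr{C_4})=\frac12n^{3/2}+O(n^{4/3})$.
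\end{thm}

One might now guess that \eqref{eq:lower} is always tight. This fails for $t=4$, where the constant in \eqref{eq:lower}, and in the Berge problem, is $\sqrt3/2=0.866\ldots$, while $3\sqrt6/8=0.918\ldots$.

\begin{thm}\label{thm:four}
$\ex(n,\Tr{K_{2,4}})\ge\frac{3\sqrt6}{8}n^{3/2}-o(n^{3/2})$.
\end{thm}

For larger $t$ we do not decide the guess, but we reduce it to a statement about graphs. The \emph{sparse removal conjecture for $K_{2,t}$} asserts that an $n$-vertex graph in which every edge lies in exactly one copy of $K_{2,t}$ has $o(n^{3/2})$ edges. It is a special case of a conjecture of Solymosi. Timmons and Verstra\"ete~\cite{TV} disproved the general conjecture, but we know of neither a proof nor a counterexample for $K_{2,t}$.

\begin{thm}\label{thm:removal}
Let $t\ge6$. If the sparse removal conjecture holds for $K_{2,t}$, then
\[\ex(n,\Tr{K_{2,t}})=\tfrac16(t-1)^{3/2}n^{3/2}+o(n^{3/2}).\]
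\end{thm}

\section{Main Lemmas and the Proof of Theorem~\ref{thm:main}}\label{sec:main}

For a triple system $H$, let $N_H(x,y)=\{z:xyz\in H\}$, and let $d_H(x,y)=|N_H(x,y)|$ be the \emph{co-degree} of $xy$. The \emph{shadow} $\partial H$ is the graph of pairs with positive co-degree. The \emph{link} $L_x$ of a vertex $x$ is the graph of pairs $yz$ with $xyz\in H$. For a graph $G$ we write $N_G(v)$ and $d_G(v)$ for neighborhoods and degrees.

Fix $t\ge2$ and a $\Tr{K_{2,t}}$-free triple system $H$ on $[n]$, and set
\[U=\tfrac12\sqrt{t-1}\,n^{3/2}.\]
Following Luo and Spiro~\cite{LS}, let $A$ consist of the edges of $H$ that contain a pair of co-degree $1$, and let $B=H\sm A$. Choose one pair of co-degree $1$ in each edge of $A$, and let $G_A$ be the graph of chosen pairs. Then $e(G_A)=e(A)$, and no edge of $H$ contains two edges of $G_A$. Every pair in $\partial B$ has co-degree at least $2$ in $H$.

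The first lemma collects facts that are essentially contained in~\cite{LS}. We include the short proofs.

\begin{lem}\label{lem:basic}
The graph $G_A$ is $K_{2,t}$-free. Any two vertices have at most $5(t-1)$ common neighbors in $\partial B$, and in particular $B$ has maximum co-degree at most $5(t-1)$. If $t=2$, then $B$ has maximum co-degree at most $2$.
\end{lem}

Counting paths of length two now gives $\sum_v d_{\partial B}(v)^2=O(n^2)$. It follows that $e(\partial B)$, $e(B)$ and $e(H)$ are all $O(n^{3/2})$. It also follows that the vertices with $d_{\partial B}(v)>n^{2/3}$ meet only $O(n^{4/3})$ edges of $\partial B$, and hence only $O(n^{4/3})$ edges of $B$. Let $B'$ consist of the edges of $B$ that avoid these vertices, and put $G_B=\partial B'$. Then
\begin{equation}\label{eq:split}
e(H)=e(G_A)+e(B')+O(n^{4/3}),
\end{equation}
the graph $G_B$ has maximum degree at most $n^{2/3}$, and $G_A$ and $G_B$ are edge-disjoint.

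We will bound $G_A$ and $G_B$ together. Their union may have many more than $U$ edges, and the excess is governed by the sets
\[X(u,z)=\{x:\ xuz\in H,\ xu\in G_A,\ xz\in G_B\},\]
defined for ordered pairs of distinct vertices. For each $z$ choose a vertex $p(z)\neq z$ maximizing $|X(p(z),z)|$, and let
\[M=\sum_z|X(p(z),z)|.\]
A pair $(z,x)$ with $x\in X(p(z),z)$ is determined by the edge $x\,p(z)$ of $G_A$. Indeed, $z$ is the third vertex of the only triple containing this edge, and $x$ is the endpoint other than $p(z)$. Thus
\begin{equation}\label{eq:M}
M\le e(G_A).
\end{equation}

The next two lemmas are the main steps. The first says that only one vertex $p(z)$ has to be paid for at each $z$.

\begin{lem}\label{lem:paths}
For $t\ge2$, we have $e(G_A)+e(G_B)-\frac13M\le U+O(n^{4/3})$.
\end{lem}

The second bounds the average co-degree, where earlier arguments bounded the maximum.

\begin{lem}\label{lem:shadow}
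For $t\ge3$, every $\Tr{K_{2,t}}$-free triple system $J$ satisfies $3e(J)\le\theta_t\,e(\partial J)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:basic}--\ref{lem:shadow}]
Lemma~\ref{lem:paths} and \eqref{eq:M} give
\begin{equation}\label{eq:joint}
\tfrac23e(G_A)+e(G_B)\le U+O(n^{4/3}).
\end{equation}
By \eqref{eq:split} and Lemma~\ref{lem:shadow} applied to $B'$,
\[e(H)\le e(G_A)+\tfrac13\theta_t\,e(G_B)+O(n^{4/3}).\]
If $t\ge4$, then $\theta_t/3\ge3/2$, so \eqref{eq:joint} yields $e(H)\le\frac13\theta_tU+O(n^{4/3})$, as required. If $t=3$, we also use $e(G_A)\le U+O(n^{4/3})$, which follows from Lemma~\ref{lem:basic} and Theorem~\ref{thm:furedi}. This gives
\[e(G_A)+\tfrac43e(G_B)=\tfrac43\big(\tfrac23e(G_A)+e(G_B)\big)+\tfrac19e(G_A)\le\tfrac{13}9U+O(n^{4/3}).\qedhere\]
\end{proof}

Section~\ref{sec:links} proves Lemmas~\ref{lem:basic} and~\ref{lem:shadow}, and Section~\ref{sec:paths} proves Lemma~\ref{lem:paths}. Theorem~\ref{thm:c4} is proved in Section~\ref{sec:c4}, and Theorems~\ref{thm:four} and~\ref{thm:removal} in Section~\ref{sec:lower}.

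\section{Links and Co-Degrees}\label{sec:links}

We use the following restatement of the definition, which underlies the dominated sets of~\cite{LS}. If $H$ is $\Tr{K_{2,t}}$-free, $x\ne y$, and $D\sub V(H)\sm\{x,y\}$ has size $t$, then
\begin{equation}\label{eq:crit}
N_H(v,u)\sub D\cup\{x,y\}\quad\text{for some }v\in\{x,y\}\text{ and }u\in D.
\end{equation}
In particular, every link of $H$ is $K_{2,t}$-free.

\begin{lem}\label{lem:five}
Let $H$ be $\Tr{K_{2,t}}$-free, $x\neq y$, and $S\sub V(H)\sm\{x,y\}$. Suppose that each $u\in S$ lies in an edge containing $x$ but not $y$, and in an edge containing $y$ but not $x$. Then $|S|\le5(t-1)$.
\end{lem}

\begin{proof}
For each $u\in S$ fix two such edges, and join $u$ to their third vertices whenever these lie in $S$. In the resulting graph any $m$ vertices span at most $2m$ edges, so the graph is $5$-colorable. By \eqref{eq:crit} it has no independent set of size $t$.
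\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Suppose $G_A$ contains a $K_{2,t}$ with parts $\{x,y\}$ and $D$. By \eqref{eq:crit} we may assume that $xuw\in H$ for some $u\in D$ and $w\in D\cup\{y\}$. This triple contains two edges of $G_A$, which is impossible.

Pairs in $\partial B$ have co-degree at least $2$ in $H$, so Lemma~\ref{lem:five} applies to the common neighborhood of any two vertices in $\partial B$.

Finally let $t=2$ and suppose that $u,v,w\in N_B(x,y)$ are distinct. Applying \eqref{eq:crit} to each $2$-subset of $\{u,v,w\}$ shows that this subset is an edge of $L_x$ or of $L_y$. We may therefore assume that $uv,uw\in L_x$. Then $uvyw$ is a $4$-cycle in $L_x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
Write $\theta=\theta_t$ and $k=t+1$, and let $J$ be a counterexample with the fewest edges. All co-degrees and links in this proof refer to $J$. Every pair in $\partial J$ has co-degree greater than $\theta/3$, since otherwise deleting the edges through that pair leaves a smaller counterexample. In particular, all such co-degrees are at least $2$.

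Call $xy\in\partial J$ \emph{low} if $d(x,y)\le t$, and \emph{high} otherwise. Each low pair $xu$ will pay out at most $\theta-d(x,u)$, and each high pair $xy$ will receive at least $d(x,y)-\theta$. This gives
\[3e(J)-\theta e(\partial J)=\sum_{xy\in\partial J}\big(d(x,y)-\theta\big)\le0,\]
which is the desired contradiction.

\medskip\noindent\textbf{The payments.}
Let $N_x[u]=\{u\}\cup N(x,u)$ be the closed neighborhood of $u$ in $L_x$. Say that $y$ \emph{absorbs $u$ at $x$} if $xu$ is low, $xy$ is high, and $N_x[u]\sub N_x[y]$. Let $m_x(u)$ be the number of such $y$. They all belong to $N(x,u)$, so $m_x(u)\le d(x,u)$. Whenever $y$ absorbs $u$ at $x$, the pair $xu$ pays
\[\frac{\theta-d(x,u)}{2m_x(u)}\]
to $xy$. A low pair thus spends at most half of its allowance at each endpoint.

Fix a high pair $xy$, let $S=N(x,y)$, and write $|S|=t+j$ with $j\ge1$. For each $u$ absorbed by $y$ at $x$, call $F=N_x[u]\sm\{y\}$ a \emph{block on side $x$}, and put $m(F)=m_x(u)$. Define blocks on side $y$ symmetrically. Blocks are indexed by their side and by $u$, so the same set may occur more than once. A block $F$ is a subset of $S$, and its size $f$ is the co-degree of the corresponding low pair. Hence
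\[\theta/3<f\le t,\qquad f\ge2,\qquad m(F)\le f.\]
We must show that
\begin{equation}\label{eq:goal}
\sum_F\frac{\theta-|F|}{m(F)}\ge2(t+j-\theta).
\end{equation}

Every $t$-subset $D$ of $S$ contains a block. Indeed, by \eqref{eq:crit} we may assume that $N(x,u)\sub D\cup\{y\}$ for some $u\in D$. Then $xu$ is low and $N_x[u]\sm\{y\}\sub D$ is a block.

For a block of size $f$, write $c=k-f\ge1$. A uniformly random $t$-subset of $S$ contains this block with probability $\pi=\binom tf/\binom{t+j}f$, and these probabilities sum to at least $1$. So \eqref{eq:goal} follows if, for every possible $f$, the quantity
\begin{equation}\label{eq:R}
R_j:=\frac{\theta-f}{f\pi}=\frac{\theta-f}{c}\cdot\frac kf\prod_{i=c+1}^{k}\Big(1+\frac{j-1}{i}\Big)=\frac{\theta-f}{c}\cdot\frac kf\prod_{i=1}^{j-1}\frac{k+i}{c+i}
\end{equation}
is at least $2(t+j-\theta)$. This approach works in the first two cases below.

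\medskip\noindent\textbf{Case 1: $t\le8$.}
Here $\theta-f=c$. For $a\ge0$ and $f\ge2$ we have $(1+a)^f\ge(1+fa/2)^2\ge2fa$. Therefore
\[R_j\ge\frac kf\Big(1+\frac{j-1}k\Big)^f\ge2(j-1)=2(t+j-\theta).\]

\medskip\noindent\textbf{Case 2: $t\ge9$ and $j\ge2$.}
Now $\theta-f=c-\frac12$, and we need $R_j\ge2j-1$. We have $k\ge10$ and $3f\ge k$, so $f\ge4$ and $c\le2f$. Since $R_j/R_{j-1}=1+f/(c+j-1)$, the bound passes from $j-1$ to $j$ whenever
\[f(2j-3)\ge2(c+j-1).\]
This holds for $j\ge5$, because then $f(2j-3)-2c\ge4(2j-7)\ge2(j-1)$. If $c\le4$, then $f\ge6$ and it holds for all $j\ge3$. It remains to check $j=2$ when $c\le4$, and $j\in\{2,3,4\}$ when $c\ge5$.

For $c\le4$, the expression
\[R_2=\frac{(2c-1)\,k(k+1)}{2c(c+1)(k-c)}\]
is increasing in $k$ for $k\ge10$. Its values at $k=10$ for $c=1,2,3,4$ are $\frac{55}{18},\frac{55}{16},\frac{275}{84},\frac{77}{24}$, all greater than $3$.

For $c\ge5$, apply the AM--GM inequality to the $j$ numbers $(j-1)f,c+1,\dots,c+j-1$, whose sum is $(j-1)(k+j/2)$. By \eqref{eq:R},
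\[R_j\ge\frac9{10}(j-1)\Big(\frac j{j-1}\Big)^j\prod_{i=0}^{j-1}\frac{k+i}{k+j/2}.\]
The product increases with $k$, since $\sum_{i=0}^{j-1}\frac1{k+i}\ge\frac{j}{k+(j-1)/2}>\frac j{k+j/2}$. At $k=10$ the right side exceeds $3.27$, $5.27$ and $7.06$ for $j=2,3,4$ respectively. This finishes Case 2.

\medskip\noindent\textbf{Case 3: $t\ge9$ and $j=1$.}
Here $|S|=k$, and $c$ is the size of the complement $S\sm F$. The goal \eqref{eq:goal} reads
\begin{equation}\label{eq:goal1}
\sum_F\frac{2c-1}{m(F)}\ge2.
\end{equation}
Since every $t$-subset of $S$ contains a block, the complements of the blocks cover $S$. Let $s\ge2$ be the number of blocks.

Suppose first that $s\le3$. The function $g(c)=(2c-1)/(k-c)$ is increasing and convex, and the values of $c$ sum to at least $k$. Using $m(F)\le k-c$, the sum in \eqref{eq:goal1} is at least $s\,g(k/s)$. This equals $4-4/k$ for $s=2$ and $3-9/(2k)$ for $s=3$, so \eqref{eq:goal1} holds.

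Now let $s\ge4$. Suppose there are $s_x$ blocks on side $x$, and that their complements cover $a_x$ points of $S$. We claim that
\begin{equation}\label{eq:side}
\sum_{F\text{ on side }x}\frac{2c-1}{m(F)}\ge\frac{2a_x+s_x-2}{k}.
\end{equation}
Adding the same inequality for side $y$ gives a total of at least $(2k+s-4)/k\ge2$, so the claim suffices.

To prove \eqref{eq:side} we may assume $s_x\ge1$. Take a maximal family of blocks $F_i=N_x[u_i]\sm\{y\}$, $1\le i\le q$, with pairwise disjoint complements, and let $c_i$ be the size of $S\sm F_i$. A vertex $y'\ne y$ that absorbs some $u_i$ at $x$ lies in $S$. It is not one of $u_1,\dots,u_q$, because $xy'$ is high. Moreover, it cannot absorb two vertices $u_i$ and $u_{i'}$ at $x$. Otherwise $N_x[y']\supseteq F_i\cup F_{i'}=S$, and the $t$ vertices of $S\sm\{y'\}$ would be common neighbors of $y$ and $y'$ in $L_x$. Consequently $\sum_i(m(F_i)-1)\le k-q$, that is, $\sum_im(F_i)\le k$. By the Cauchy--Schwarz inequality,
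\[\sum_{i=1}^q\frac{2c_i-1}{m(F_i)}\ge\frac1k\Big(\sum_{i=1}^q\sqrt{2c_i-1}\Big)^2\ge\frac1k\Big(2\sum_{i=1}^qc_i+q(q-2)\Big).\]
By maximality, the complement of each of the other $s_x-q$ blocks on side $x$ has at most $c-1$ points outside $\bigcup_i(S\sm F_i)$. Such a block contributes at least $(2(c-1)+1)/k$. The left side of \eqref{eq:side} is therefore at least $(2a_x+q(q-2)+s_x-q)/k$. As $q(q-3)\ge-2$ for every integer $q$, the claim follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:paths}}\label{sec:paths}

Let $G=G_A\cup G_B$. We count paths of length two in $G$, as Gerbner and Picollelli~\cite{GP} did in the full shadow for $t=2$. The difference is that we keep track of the paths that do not help to form a trace. For an unordered pair $uz$, put
\[h_{uz}=|X(u,z)|+|X(z,u)|.\]
Sums indexed by $uz$ run over unordered pairs of distinct vertices.

\begin{lem}\label{lem:count}
We have $\sum_{uz}h_{uz}=O(n^{3/2})$ and
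\[\sum_vd_G(v)^2\le(t-1)n^2+\sum_{uz}h_{uz}^2+O(n^{3/2}).\]
\end{lem}

\begin{proof}
For an ordered pair of distinct vertices $(x,y)$, let $S=N_G(x)\cap N_G(y)$. Call a pair $uz$ of vertices of $S$ a \emph{conflict} for $(x,y)$ if $xuz\in H$ or $yuz\in H$. Delete from $S$ all vertices of $N_H(x,y)$ and one vertex from each conflict. By \eqref{eq:crit}, at most $t-1$ vertices remain. Summing over $(x,y)$ gives
\begin{equation}\label{eq:conf}
\sum_vd_G(v)(d_G(v)-1)\le(t-1)n^2+6e(H)+\sum_{uz}C_{uz},
\end{equation}
where $C_{uz}$ is the number of pairs $(x,y)$ for which $uz$ is a conflict.

Fix $uz$, and let $Y=Y_{uz}$ be the set of $x\in N_G(u)\cap N_G(z)$ with $xuz\in H$. It contains the disjoint sets $X(u,z)$ and $X(z,u)$. At most $5(t-1)$ vertices $x\in Y$ have $xuz\in B$. At most one has $xuz\in A$ with chosen pair $uz$. For every other $x\in Y$, exactly one of $xu,xz$ lies in $G_A$ and the other lies in $G_B$, so $x\in X(u,z)\cup X(z,u)$. Hence
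\[h_{uz}\le|Y|\le h_{uz}+5t.\]
By Lemma~\ref{lem:five}, fewer than $5t$ vertices of $N_G(u)\cap N_G(z)$ lie outside $Y$. If $uz$ is a conflict for $(x,y)$, then $x,y\in N_G(u)\cap N_G(z)$ and at least one of them lies in $Y$. Thus
\[C_{uz}\le|Y|^2+10t|Y|\le h_{uz}^2+20t|Y|.\]
Both assertions now follow from \eqref{eq:conf}, since $\sum_{uz}|Y_{uz}|\le3e(H)=O(n^{3/2})$ and $e(G)=O(n^{3/2})$.
\end{proof}

The sum of squares will be controlled by the following inequality.

\begin{lem}\label{lem:ineq}
Let $b(u,z)\ge0$ be given for all ordered pairs of distinct elements of a finite set. Put $\eta_{uz}=b(u,z)+b(z,u)$ and $\mu(z)=\max_ub(u,z)$. If $\delta(z)\ge\sum_u\eta_{uz}$ for all $z$, then
\[\sum_{uz}\eta_{uz}^2\le\sum_z\Big((\delta(z)-1)^2+\tfrac43\mu(z)\Big).\]
\end{lem}

\begin{proof}
Let $\phi(\eta)=\max\{\eta-1,0\}^2$. Let $\rho(\eta)=\eta-2\phi(\eta)/\eta$ for $\eta>0$, and $\rho(0)=0$. Since $\eta^2=2\phi(\eta)+\eta\rho(\eta)$, we can distribute $\eta_{uz}^2$ between $z$ and $u$ by assigning
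\[\phi(\eta_{uz})+b(u,z)\rho(\eta_{uz})\]
to $z$ and the symmetric expression to $u$.

Fix $z$. List the numbers $\eta_{uz}$ as $\eta_1\ge\eta_2\ge\cdots$, let $b_i$ be the corresponding values $b(u,z)$, and put $s=\sum_i\eta_i$ and $\mu=\mu(z)$. Then $0\le b_i\le\min\{\eta_i,\mu\}$ and $\mu\le\eta_1$. As $\phi(s)\le\phi(\delta(z))\le(\delta(z)-1)^2$, it is enough to prove that
\begin{equation}\label{eq:local}
\sum_i\big(\phi(\eta_i)+b_i\rho(\eta_i)\big)\le\phi(s)+\tfrac43\mu.
\end{equation}

If $\eta_1\le1$, the left side is $\sum_ib_i\eta_i\le\mu s$. This suffices when $s\le\frac43$. When $s>\frac43$, we use $\mu\le1$ to get $\mu(s-\frac43)\le s-\frac43\le(s-1)^2$.

If $\eta_1>1$, then $\rho(\eta_1)=4-\eta_1-2/\eta_1\le4-2\sqrt2<\frac43$. So the first term in \eqref{eq:local} is at most $(\eta_1-1)^2+\frac43\mu$. Each later term is linear in $b_i\in[0,\eta_i]$, with values $\phi(\eta_i)$ and $\eta_i^2-\phi(\eta_i)$ at the endpoints, so it is at most $\eta_i^2$. Now \eqref{eq:local} follows from $(\eta_1-1)^2+\sum_{i\ge2}\eta_i^2\le(s-1)^2$.
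\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Fix $z$. As $u$ varies, the sets $X(z,u)$ are disjoint subsets of $N_{G_A}(z)$, because pairs in $G_A$ have co-degree $1$. The sets $X(u,z)$ are subsets of $N_{G_B}(z)$, and any two of them share at most $t-1$ vertices, because $L_z$ is $K_{2,t}$-free.

We shrink the latter sets to make them disjoint. Go through the vertices $u$ in any order, and remove from $X(u,z)$ all the sets $X'(u',z)$ already defined. Let $X'(u,z)$ be what remains if it has at least $n^{1/3}$ elements, and let it be empty otherwise. Since $d_{G_B}(z)\le n^{2/3}$, at most $n^{1/3}$ of these sets are nonempty. Therefore
\[|X(u,z)\sm X'(u,z)|\le(t-1)n^{1/3}+n^{1/3}=tn^{1/3}.\]

Do this for every $z$, and put $h'_{uz}=|X'(u,z)|+|X'(z,u)|$. Then $\sum_uh'_{uz}\le d_G(z)$ for all $z$. Also $h_{uz}^2-(h'_{uz})^2\le4tn^{1/3}h_{uz}$, so Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:up}
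\sum_zd_G(z)^2\le(t-1)n^2+\sum_{uz}(h'_{uz})^2+O(n^{11/6}).
\end{equation}
Let $\sigma=\sqrt{(t-1)n}$, and apply Lemma~\ref{lem:ineq} with $b(u,z)=|X'(u,z)|/\sigma$ and $\delta(z)=d_G(z)/\sigma$. After multiplying by $\sigma^2$ we obtain
\[\sum_{uz}(h'_{uz})^2\le\sum_z(d_G(z)-\sigma)^2+\tfrac43\sigma M=\sum_zd_G(z)^2-4\sigma e(G)+n\sigma^2+\tfrac43\sigma M.\]
Substituting into \eqref{eq:up} yields
\[4\sigma\big(e(G)-\tfrac13M\big)\le2n\sigma^2+O(n^{11/6}).\]
Since $n\sigma/2=U$, dividing by $4\sigma$ proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:c4}}\label{sec:c4}

Adding a common new vertex to all edges of a $C_4$-free graph on $n-1$ vertices gives a $\Tr{C_4}$-free triple system. The lower bound thus follows from Theorem~\ref{thm:furedi}.

For the upper bound we take $t=2$ in Section~\ref{sec:main}. The next lemma recovers exactly the loss of $M/3$ in Lemma~\ref{lem:paths}.

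\begin{lem}\label{lem:c4}
If $t=2$, then $e(B')\le e(G_B)-\frac13M$.
\end{lem}

\begin{proof}
Fix a vertex $z$, and let $L$ be its link in $B'$, with vertex set $N_{G_B}(z)$. Write $v=d_{G_B}(z)$, $p=p(z)$ and $X=X(p,z)\sub V(L)$. By Lemma~\ref{lem:basic}, $L$ has maximum degree at most $2$.

Each vertex $y$ of $L$ has at most one neighbor in $X$. If $y\ne p$, this is because $p$ is adjacent to all of $X$ in the $C_4$-free graph $L_z\supseteq L$. If $y=p$, there is no such neighbor, as the triples $xpz$ with $x\in X$ belong to $A$. Hence $\sum_{x\in X}d_L(x)\le v$, and so
\[2e(L)\le v+2(v-|X|)=3v-2|X|.\]
Summing over $z$ gives $6e(B')\le6e(G_B)-2M$.
\end{proof}

Combining \eqref{eq:split} with Lemmas~\ref{lem:c4} and~\ref{lem:paths}, we conclude that
\[e(H)\le e(G_A)+e(G_B)-\tfrac13M+O(n^{4/3})\le\tfrac12n^{3/2}+O(n^{4/3}).\]
This proves Theorem~\ref{thm:c4}.\qed

\section{Proofs of Theorems~\ref{thm:four} and~\ref{thm:removal}}\label{sec:lower}

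Our construction doubles vertices, an idea that goes back to Bollob\'as and Gy\H ori~\cite{BG}. The nesting argument showing that it has no trace was used by Wu~\cite{Wu} for $C_4$ in higher uniformities.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $m=\lfloor n/2\rfloor$. By Theorem~\ref{thm:AS} there is a $K_{2,4}$-free graph $\Gamma$ on $m$ vertices with $T=(\frac{\sqrt3}2+o(1))m^{3/2}$ triangles. Each edge lies in at most three triangles, so $e(\Gamma)\ge T$. Add a new vertex $v^*$ for each $v\in V(\Gamma)$. Let $H$ consist of the triangles of $\Gamma$, together with the triples $xvv^*$ and $vxx^*$ for each edge $xv$ of $\Gamma$. Then
\[e(H)=T+2e(\Gamma)\ge3T=\Big(\frac{3\sqrt6}8+o(1)\Big)n^{3/2}.\]

Suppose $H$ contains $K_{2,4}$ as a trace on a set $W$. For any two vertices of $K_{2,4}$, some edge contains the first and not the second. Every edge of $H$ through $v^*$ also contains $v$, so $W$ cannot contain both $v$ and $v^*$. The map that sends $v$ and $v^*$ to $v$ is therefore injective on $W$. It sends every edge of $H$ onto a clique of $\Gamma$, so it carries the trace to a copy of $K_{2,4}$ in $\Gamma$, a contradiction.
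\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
The lower bound is \eqref{eq:lower}. For the upper bound, let $H$ be extremal and use the notation of Section~\ref{sec:main}.

We first show that $G_B$ has at most $Cn^{3/2}$ copies of $K_{2,t}$, for some $C=C(t)$. Consider a copy with parts $\{x,y\}$ and $D$. By \eqref{eq:crit} we may assume that $N_H(x,u)\sub D\cup\{y\}$ for some $u\in D$. Then $2\le d_H(x,u)\le t$, so $N_H(x,u)$ contains a vertex $z\in D$. There are $O(n^{3/2})$ choices for $(x,u)$ and at most $t$ for $z$. By Lemma~\ref{lem:basic} there are then $O(1)$ choices for the common neighbor $y$ of $u$ and $z$, and $O(1)$ choices for $D$.

Let $\mathcal K$ be a maximal family of edge-disjoint copies of $K_{2,t}$ in $G_B$. We claim that $|\mathcal K|=o(n^{3/2})$. Suppose instead that $|\mathcal K|\ge\varepsilon n^{3/2}$ for some fixed $\varepsilon>0$ and infinitely many $n$. Keep each member of $\mathcal K$ independently with probability $\lambda=\varepsilon/(2C)\le\frac12$. A copy not in $\mathcal K$ lies in the union of the kept members with probability at most $\lambda^2$, since it would need edges from at least two of them. For each such copy that does appear, discard one member that it uses. For some outcome, at least
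\[(\lambda\varepsilon-\lambda^2C)n^{3/2}=\frac{\varepsilon^2}{4C}n^{3/2}\]
members remain. In their union every edge lies in exactly one $K_{2,t}$, contrary to the hypothesis. This proves the claim.

Delete from $B'$ every triple that contains an edge of a member of $\mathcal K$. By Lemma~\ref{lem:basic} only $o(n^{3/2})$ triples are deleted. The remaining system has a $K_{2,t}$-free shadow, so its co-degrees are at most $t-1$. Thus \eqref{eq:split} gives
\[e(H)\le e(G_A)+\tfrac13(t-1)e(G_B)+o(n^{3/2}).\]
For $t\ge6$ we have $(t-1)/3\ge3/2$, so \eqref{eq:joint} yields $e(H)\le\frac13(t-1)U+o(n^{3/2})$.
\end{proof}

\section{Concluding remarks}

For $t\ge3$ we have not determined the limit of $\ex(n,\Tr{K_{2,t}})/n^{3/2}$, nor shown that it exists. The bounds of this paper place it in $[0.707,1.022]$ for $t=3$ and in $[0.918,1.444]$ for $t=4$.

For large $t$, the gap cannot be closed by sharpening Lemma~\ref{lem:shadow} alone. The complete triple system on $t+2$ vertices is $\Tr{K_{2,t}}$-free and has all co-degrees equal to $t$, so $\theta_t$ cannot be replaced by anything smaller than $t$. To reach $t-1$, one has to show that such dense pieces cannot account for a positive proportion of an extremal example. Theorem~\ref{thm:removal} does this under the sparse removal conjecture. Equivalently, any construction that beats the constant in \eqref{eq:lower} for some $t\ge6$ would give a counterexample to that conjecture for $K_{2,t}$.

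\end{document}
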